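\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sph}{\mathbb{S}}

\begin{document}

\title[Torus actions, ellipticity and entropy]{Maximal torus actions,
topological ellipticity and the minimal entropy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S12, 55P35, 53D25, 53C20}
\keywords{torus action, elliptic space, loop space, topological entropy}

\begin{abstract}
A closed, simply-connected manifold with a slice-maximal torus action is shown
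either to be diffeomorphic to a free, linear torus quotient of a product of
spheres, or to have loop space homology of exponential growth over some field.
For these manifolds, this solves the minimal entropy problem and proves the
converse of the strong form of the Bott Conjecture. As an application, the
Rigidity Conjecture of Galaz-Garc\'ia, Kerin and Radeschi is settled: it is true
in dimensions at most nine and false in all higher dimensions. Its
non-equivariant form is true precisely in dimensions at most twelve, and in every
dimension if ellipticity is assumed over all fields.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{minimal entropy} of a closed manifold $M$ is the infimum of the
topological entropies of the geodesic flows of smooth, unit-volume metrics on
$M$. The \emph{minimal entropy problem} asks for which manifolds this infimum is
attained. Paternain and Petean \cite{PP1} proved that the infimum vanishes as soon
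as $M$ has a non-trivial circle action, and they solved the problem for
simply-connected manifolds of dimension four and five.

For a simply-connected space $X$ and a field $\FF$, put
\[
\beta_N(X;\FF)=\sum_{i\leq N}\dim H_i(\Omega X;\FF).
\]
This sequence \emph{grows exponentially} if
$\limsup \frac1N\log\beta_N(X;\FF)>0$. A closed, simply-connected manifold is
\emph{rationally elliptic} if the sequence grows polynomially for $\FF=\QQ$, and
\emph{topologically elliptic} if it does so for every field. By work of Gromov and
Yomdin, exponential growth over any one field forces every smooth metric to have
positive entropy (see \cite{Pa,PP1}). The strong form of the Bott Conjecture
predicts that non-negative sectional curvature implies topological ellipticity
(cf.\ \cite{GH,GWY}). In both settings one would like to know whether loop space
homology is the only obstruction. Here this is answered in all dimensions for the
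following class of manifolds.

\begin{defn*}
A smooth, effective action of a torus $T^k$ on a closed $n$-manifold is
\emph{slice maximal} if it has an orbit of dimension $2k-n$. A \emph{linear
quotient} is a manifold $Z/K$, where $Z$ is a product of spheres of dimension
$\geq 3$ and $K$ is a torus acting linearly and freely on $Z$.
\end{defn*}

No orbit can have dimension less than $2k-n$. Slice-maximal actions are also
called maximal \cite{Is} or isotropy-maximal \cite{ES}. The class includes
torus manifolds, and hence all compact, smooth toric varieties.

\begin{theorem}\label{T:main}
Let $M$ be a closed, smooth, simply-connected manifold with a slice-maximal torus
action. Then the following are equivalent:
\begin{enumerate}
\item $M$ is topologically elliptic.
\item There is no field $\FF$ for which $\beta_N(M;\FF)$ grows exponentially.
\item $M$ has a smooth metric whose geodesic flow has zero topological entropy.
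\item $M$ is diffeomorphic to a linear quotient.
\end{enumerate}
\end{theorem}

The metric in (3) is not assumed to be invariant.

Three earlier results are closely related. Wiemeler \cite{Wi2} showed that a
rationally-elliptic torus manifold is homeomorphic to a linear quotient, provided
that its integral cohomology is torsion free. Galaz-Garc\'ia, Kerin, Radeschi and
Wiemeler \cite{GKRW} showed that every rationally-elliptic manifold with a
slice-maximal action has the rational homotopy type of a linear quotient. If there
is an invariant metric of non-negative curvature, then the manifold is
equivariantly diffeomorphic to a linear quotient, by \cite{Wi2} for torus manifolds
and by Escher and Searle \cite{ES} in general. Theorem~\ref{T:main} determines the
diffeomorphism type without any hypothesis on torsion or curvature.

\begin{corollary}\label{C:entropy}
Let $M$ be a closed, smooth, simply-connected manifold with a slice-maximal torus
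action. The minimal entropy of $M$ is attained if and only if $M$ is diffeomorphic
to a linear quotient. Moreover, if $M$ is topologically elliptic, then it admits a
metric of non-negative sectional curvature.
\end{corollary}

\begin{proof}
The minimal entropy is zero by \cite{PP1}, so the first claim is the equivalence
of (3) and (4). The second follows from O'Neill's formula, applied to $Z\to Z/K$.
\end{proof}

The second application concerns actions of the largest possible rank.
Galaz-Garc\'ia, Kerin and Radeschi \cite{GKR} proved that a torus acting
effectively on a rationally-elliptic $n$-manifold has rank at most
$\lfloor 2n/3\rfloor$, classified the extremal case rationally, and obtained some
stronger results in low dimensions. Their \emph{Rigidity Conjecture} asserts that
every extremal action is equivariantly diffeomorphic to a linear action on one of
\begin{equation}\label{E:list}
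\begin{gathered}
X\times{\textstyle\prod}\sph^3,\quad
X\in\{\sph^3,\sph^4,\sph^5,\sph^7,\sph^5\times\sph^5\};\\
(Y\times{\textstyle\prod}\sph^3)/\sph^1,\quad Y\in\{\sph^3,\sph^5\};
\qquad({\textstyle\prod}\sph^3)/T^2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{T:rigidity}
Consider closed, smooth, simply-connected, rationally-elliptic manifolds $M^n$,
$n\geq3$, with a smooth, effective action of a torus of rank
$\lfloor 2n/3\rfloor$.
\begin{enumerate}
\item If $n\leq 9$, then the action is equivariantly diffeomorphic to a linear
action on a manifold in \eqref{E:list}.
\item If $n\leq12$, or if $M$ is topologically elliptic, then $M$ is diffeomorphic
to a manifold in \eqref{E:list}.
\item For every $n\geq10$, there is such an action on a product of spheres which
is not equivariantly homeomorphic to a linear one.
\item For every $n\geq13$, there is such an $M$ which is not homotopy equivalent to
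any linear quotient.
\end{enumerate}
\end{theorem}

The main step towards Theorem~\ref{T:main} is to show that torsion in the homology
of any face of the orbit space produces exponentially many classes in the loop
space of $M$. Over $\QQ$, ellipticity passes to the fixed-point components of a
torus action \cite{AP}, but that result does not detect torsion. Instead, the
required classes are built directly, in a fibrewise loop space, from Thom classes
with disjoint supports. Loop space homology was used in a similar spirit in
\cite{PP2}, to rule out zero entropy on connected sums.

\medskip
Section~\ref{S:orbit} describes the orbit space. The growth estimate is proven in
Section~\ref{S:growth}. In Section~\ref{S:smooth}, an $h$-cobordism to a linear
quotient is constructed and Theorem~\ref{T:main} is deduced.
Section~\ref{S:examples} contains the counterexamples and the proof of
Theorem~\ref{T:rigidity}. Manifolds and actions are smooth throughout, and
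\emph{acyclic} means acyclic over $\ZZ$.

\section{The orbit space}\label{S:orbit}

\subsection*{Locally standard actions}
An action of a torus $T$ is \emph{locally standard} if every isotropy group is a
subtorus whose non-zero weights on the slice form a basis of its weight lattice.
The orbit space $Q$ is then a manifold with corners. It is \emph{nice}: a face of
codimension $c$ lies in exactly $c$ facets. Faces are connected, and $Q$ counts as
a face of itself. Each facet is labelled by a generator
$\lambda_i\in\pi_1(T)$ of its isotropy circle.

Conversely, let $X$ be a compact, connected, nice manifold with corners. Suppose
that some facets $X_1,\dots,X_l$ carry labels $\lambda_i\in\pi_1(T)$, that the
labels meeting at any point extend to a basis, and that the unlabelled facets are
pairwise disjoint. The labels define a homomorphism $\lambda:T^l\to T$. Choose a
defining function $\rho_i\geq0$ for each $X_i$, and set
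\[
M(X,\lambda)=\{(x,z)\in X\times\CC^l : |z_i|^2=\rho_i(x)\text{ for all }i\}
\times_{T^l}T .
\]
This is a smooth, locally standard $T$-manifold over $X$, whose boundary lies over
the unlabelled facets. Topologically, it is $X\times T$ with the circle
$\lambda_i$ collapsed over $X_i$. Since $\lambda_i$ is a meridian of the pre-image
of $X_i$,
\begin{equation}\label{E:pi1}
\pi_1(M(X,\lambda))\cong\pi_1(X)\times\pi_1(T)/\langle\lambda_1,\dots,\lambda_l\rangle .
\end{equation}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Wi3}; see also \cite{KK}}]\label{T:Wi}
A closed, locally standard $T$-manifold with orbit space $Q$, labels $\lambda$ and
$H^2(Q;\ZZ)=0$ is equivariantly diffeomorphic to $M(Q,\lambda)$. If
$\dim Q\leq3$ and all faces are contractible, then the labelled face poset
determines the manifold up to equivariant diffeomorphism.
\end{thm}

Let $Z=\prod\sph^{2a_i+1}\times\prod\sph^{2b_j}$, with $a_i\geq1$ and $b_j\geq2$.
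The orbit space of $Z$ under its maximal linear torus is
$P=\prod\Delta^{a_i}\times\prod\Sigma^{b_j}$, where $\Sigma^b$ is the suspension of
the simplex $\Delta^{b-1}$. Such a $P$ will be called a \emph{model}. Its faces
make it a regular cell complex homeomorphic to a disc. If the facets of $P$ carry
labels as above which generate $\pi_1(T)$, then $K=\ker\lambda$ is a torus acting
freely on $Z$, and $M(P,\lambda)=Z/K$ is a linear quotient.

\subsection*{Rationally-elliptic manifolds}
In this subsection, $M^n$ is closed, simply connected and rationally elliptic, and
$T=T^k$ acts slice maximally. Let $\pi:M\to Q=M/T$ be the orbit map and put
$s=n-k=\dim Q$. Orbits of dimension $2k-n$ are called \emph{minimal}. A
\emph{face} of $Q$ is the image of the component through a point $x$ of the
fixed-point set of the identity component $T_x^o$.

\begin{thm}[{\cite{GKRW}, \cite{Br}}]\label{T:GKRW}
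Every face of $Q$ contains a minimal orbit and is rationally acyclic. The poset of
faces is isomorphic to that of a model $P$.
\end{thm}

These statements are proven for the torus orbifold obtained by dividing $M$ by an
almost-free subtorus of rank $2k-n$, which has the same orbit space and the same
faces. See \cite[Sections 3, 5 and 7]{GKRW} and, for rational acyclicity,
\cite[Corollary 3]{Br}. The absence of finite isotropy also appears in
\cite[Section 7]{GKRW}; a direct argument is included here.

\begin{lem}\label{L:standard}
The action is locally standard, $Q$ is simply connected, and $M$ is equivariantly
diffeomorphic to $M(Q,\lambda)$, where the labels generate $\pi_1(T)$.
\end{lem}

\begin{proof}
The isotropy group of a minimal orbit is abelian, has dimension $s$ and acts
effectively on a slice of dimension $2s$. It is therefore a torus $T^s$ acting in
the standard way on $\CC^s$.

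Let $x\in M$, let $H=T_x^o$, and let $F$ be the component of $M^H$ through $x$.
Since $F$ contains a minimal orbit, $H$ is a coordinate subtorus $T^c\subseteq T^s$
and acts in the standard way on the normal spaces $\CC^c$ of $F$. As $T_x$ commutes
with $H$, it splits as $H\times\Gamma$, where $\Gamma$ is finite and acts trivially
on $\CC^c$. Thus $\Gamma$ is the isotropy group of points near $x$, and $Q$ is
locally of the form $[0,\infty)^c\times V/\Gamma$ for a representation $V$. To see
that the action is locally standard, it suffices to show that $T$ acts freely on
the set $M^\circ$ of points with finite isotropy.

The complement of $M^\circ$ is a union of submanifolds of even codimension. Hence
$\pi_1(M^\circ)$ is normally generated by the meridians of those of codimension
two. These meridians are orbits of circle subgroups, so the Borel construction
$B=(M^\circ)_T$ is simply connected. By the local description of $Q$, the inclusion
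$M^\circ/T\to Q$ is a homotopy equivalence. Hence $B$ is rationally acyclic, and
$H^2(B;\ZZ)=0$. If $\Gamma$ is an isotropy group in $M^\circ$, then
$B\Gamma\to BT$ factors through $B$. Since
$H^2(BT;\ZZ)\to H^2(B\Gamma;\ZZ)$ is onto, $\Gamma$ is trivial.

It follows that $Q\simeq B$ is simply connected with $H^2(Q;\ZZ)=0$. Now apply
Theorem~\ref{T:Wi} and \eqref{E:pi1}.
\end{proof}

Every face $E$ is orientable. Indeed, $\pi^{-1}(E)$ has a complex normal bundle in
$M$, and over the interior of $E$ it is a principal torus bundle. In particular,
the faces of dimension at most two, being rationally acyclic, are discs.

The following elementary fact will be used several times.

\begin{lem}\label{L:carrier}
Let $C$ be a finite, regular cell complex. Let $X$ be a finite complex which is a
union of acyclic subcomplexes $X_e$, indexed by the closed cells of $C$, such that
$X_e\cap X_{e'}=\bigcup_{f\subseteq e\cap e'}X_f$. Then there is a map $X\to C$
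which, for each subcomplex $D\subseteq C$, restricts to a homology equivalence
$\bigcup_{e\subseteq D}X_e\to D$.
\end{lem}

\begin{proof}
As cells are contractible, a map sending each $X_e$ into $e$ can be built by
induction on $\dim e$. The claim follows from the Mayer--Vietoris sequence, by
induction on the number of cells in $D$.
\end{proof}

\section{Torsion and the growth of loop space homology}\label{S:growth}

In this section, (co)homology has coefficients in a prime field $\FF_p$ unless
stated otherwise. Let $S$ be a circle, write $H^*(BS)=\FF_p[t]$, and let
$\omega_d$ be the generator of $H^d(\sph^d)$.

\begin{lem}\label{L:words}
Let $X\to Y\to BS$ be a fibration with a section $\sigma$, where $X$ is simply
connected and of finite type. Suppose given:
\begin{itemize}
\item simply-connected complexes $K_1$, $K_2$, with classes
$\iota_1,\iota_2\in\widetilde H^*(K_1)$ and $\iota_3\in\widetilde H^*(K_2)$;
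\item a map $f:Y\to K_1\vee K_2$ which sends $\sigma(BS)$ to the base point;
\item maps $\gamma_a:BS\times\sph^{d_a}\to Y$ over $BS$, for $a=1,2,3$, which
restrict to $\sigma$ on $BS\times\{*\}$, where $d_1=d_2$ and all $d_a\geq1$.
\end{itemize}
Assume that, for some $c\geq0$,
\begin{equation}\label{E:dual}
\gamma_a^*f^*\iota_b=\delta_{ab}\;t^c\times\omega_{d_a},\qquad a,b\in\{1,2,3\}.
\end{equation}
Then $\beta_{rD}(X;\FF_p)\geq2^r$ for all $r\geq1$, where $D=4c+d_1+d_3-2$.
\end{lem}

\begin{proof}
The Pontryagin algebra $A=H_*(\Omega(K_1\vee K_2))$ is the coproduct of the
connected algebras $A_i=H_*(\Omega K_i)$ (see, for example, \cite{Le}). Let $R$ be
the quotient of the free associative algebra on $\alpha_1,\alpha_2,\alpha_3$ by the
relations $\alpha_3^2=0$ and $\alpha_a\alpha_b=0$ for $a,b\in\{1,2\}$. It has a
basis consisting of the words in which letters from $\{\alpha_1,\alpha_2\}$
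alternate with $\alpha_3$.

Denote by $\iota_b'$ the cohomology suspension of $\iota_b$. Suspensions vanish on
products of elements of positive degree. Therefore the assignments
\[
x\mapsto\langle\iota_1',x\rangle\alpha_1+\langle\iota_2',x\rangle\alpha_2
\quad(x\in A_1),\qquad
x\mapsto\langle\iota_3',x\rangle\alpha_3\quad(x\in A_2),
\]
for $x$ of positive degree, define algebra homomorphisms $A_i\to R$, and hence a
homomorphism $\phi:A\to R$. For every $x\in A$ of positive degree,
\begin{equation}\label{E:linear}
\phi(x)=\sum_b\langle\iota_b',x\rangle\alpha_b+(\text{words of length}\geq2),
\end{equation}
as this holds on $A_1$, on $A_2$ and on decomposable elements.

Let $L\to BS$ be the fibrewise loop space of $Y$, based along $\sigma$. Its fibre
is $\Omega X$, and $f$ induces a map $\hat f:L\to\Omega(K_1\vee K_2)$ which respects
concatenation. Let $\hat\gamma_a:BS\times\sph^{d_a-1}\to L$ be the adjoint of
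$\gamma_a$, and let $b_i\in H_{2i}(BS)$ be dual to $t^i$. Put
\[
y_{a,i}=(\hat f\hat\gamma_a)_*\big(b_i\times[\sph^{d_a-1}]\big)\in A,
\]
where $[\sph^{d_a-1}]$ is the reduced fundamental class. By \eqref{E:dual} and
\eqref{E:linear},
\begin{equation}\label{E:y}
\phi(y_{a,i})=\pm\delta_{ic}\,\alpha_a+(\text{words of length}\geq2).
\end{equation}

Consider the $2^r$ sequences $w=(w_1,\dots,w_{2r})$ with $w_\nu\in\{1,2\}$ for odd
$\nu$ and $w_\nu=3$ for even $\nu$. Fibrewise concatenation of the maps
$\hat\gamma_{w_\nu}$ gives a map
$BS\times\prod_\nu\sph^{d_{w_\nu}-1}\to L$. Let $z_w\in H_{rD}(L)$ be the image of
the cross product of $b_{2rc}$ with the classes $[\sph^{d_{w_\nu}-1}]$. The iterated
diagonal of $BS$ sends $b_{2rc}$ to the sum of all
$b_{i_1}\times\dots\times b_{i_{2r}}$ with $\sum i_\nu=2rc$. Thus
\[
\hat f_*z_w=\sum_{i_1+\dots+i_{2r}=2rc}y_{w_1,i_1}\cdots y_{w_{2r},i_{2r}} .
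\]
By \eqref{E:y}, $\phi(\hat f_*z_w)$ equals $\pm\alpha_{w_1}\cdots\alpha_{w_{2r}}$
modulo longer words. The classes $z_w$ are therefore linearly independent. Finally,
the Serre spectral sequence of $L\to BS$ gives
\[
2^r\leq\dim H_{rD}(L)\leq\sum_{i\geq0}\dim H_{rD-2i}(\Omega X)
\leq\beta_{rD}(X;\FF_p).\qedhere
\]
\end{proof}

\begin{prop}\label{P:growth}
Let $M$ be a closed, simply-connected, rationally-elliptic manifold with a
slice-maximal action of $T$. If some face of $Q=M/T$ is not acyclic, then
$\beta_N(M;\FF_p)$ grows exponentially for some prime $p$.
\end{prop}

\begin{proof}
Let $E$ be a non-acyclic face of minimal dimension $j$. Then $j\geq3$. By
Theorem~\ref{T:GKRW} and Lemma~\ref{L:carrier}, $\partial E$ is an integral homology
$(j-1)$-sphere. The data required by Lemma~\ref{L:words} will be constructed in
four steps.

\smallskip\noindent\emph{Step 1: A class on $E$.}
Let $d\geq1$ be minimal with $H_d(E;\ZZ)\neq0$, and choose $p$ such that
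$H_d(E;\ZZ)\otimes\FF_p\neq0$. If $d=1$, put $E^+=E$. If $d>1$, then $\pi_1(E)$ is
perfect; let $E^+\supseteq E$ be the plus construction, which is simply connected
and satisfies $H_*(E^+,E;\ZZ)=0$. In both cases, the Hurewicz Theorem gives a map
$g:\sph^d\to E^+$ and a class $v\in H^d(E)=H^d(E^+)$ with $g^*v=\omega_d$.

The restriction $H^d(E)\to H^d(\partial E)$ is zero, because $\partial E$ is a
homology sphere whose fundamental class bounds in the orientable manifold $E$.
Hence $v$ lifts to $H^d(E,E\setminus C)$, where $C$ is the complement of an open
collar of $\partial E$.

\smallskip\noindent\emph{Step 2: The fibration.}
Let $c$ be the codimension of $E$ in $Q$, and let $F=\pi^{-1}(E)$. By
Lemma~\ref{L:standard}, the subgroup $H$ fixing $F$ is a torus of rank $c$, and the
normal bundle of $F$ is a sum of complex line bundles $L_1,\dots,L_c$ whose weights
form a basis for $H$. Write $T=H\times T'$. Let $S\subseteq H$ be the circle acting
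with weight one on each $L_i$; if $c=0$, let $S$ be a circle acting trivially.
Consider the Borel constructions
\[
X=M_{T'},\qquad Y=M_{T'\times S},
\]
and the fibration $X\to Y\to BS$. The space $X$ is simply connected. Since $S$ fixes
$F$, the space $Y$ contains $BS\times F_{T'}$. There, the equivariant Euler class of
the normal bundle of $F$ is
\[
e=\prod_{i=1}^c\big(t+c_1(L_i)\big).
\]

\smallskip\noindent\emph{Step 3: The map to a wedge.}
Choose a vertex $q$ of $E$ and two facets $E_1$, $E_2$ of $E$ containing $q$. Let
$u_a\in H^{2c+2}(Y)$, $a=1,2$, be the equivariant Thom class of
$F_a=\pi^{-1}(E_a)$ in $M$. Let $u_3\in H^{2c+d}(Y)$ be the image of $\pi^*v$ under
the Thom isomorphism for $F\subseteq M$. On $BS\times F_{T'}$ these classes
restrict to
\begin{equation}\label{E:restrict}
e\,x_1,\qquad e\,x_2,\qquad e\,v,
\end{equation}
where $x_a\in H^2(F_{T'})$ is the Thom class of $F_a$ in $F$, and $v$ is pulled back
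along $F_{T'}\to E$.

The classes $u_1$ and $u_2$ are supported on $F_1\cup F_2$, and $u_3$ is supported
on $\pi^{-1}(C)$. These closed, invariant sets are disjoint. Take a smooth,
invariant function $h$ on $M$ which equals $0$ on the first and $1$ on the second,
together with a regular value $\tau\in(0,1)$. Then $u_1,u_2$ are represented by a
map to $K_1=K(\FF_p,2c+2)^2$ which is constant where $h\geq\tau$, and $u_3$ by a map
to $K_2=K(\FF_p,2c+d)$ which is constant where $h\leq\tau$. Together they define
$f:Y\to K_1\vee K_2$ with $f^*\iota_b=u_b$, where the $\iota_b$ are the fundamental
classes. The space $K_2$ is simply connected: if $c=0$, then $E=Q$ is simply
connected and $d\geq2$.

As $F$ is connected, there is a point $y_0\in F_{T'}$ at which $h=\tau$. Let
$\sigma$ be the section $BS\times\{y_0\}$. Then $f$ sends $\sigma(BS)$ to the base
point.

\smallskip\noindent\emph{Step 4: The maps $\gamma_a$.}
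The part of $F_{T'}$ over $q$ is the classifying space of a $j$-torus. On it, $v$
vanishes and $x_1,x_2$ restrict to two members of a basis of weights. So there are
maps $g_1,g_2:\sph^2\to F_{T'}$ with $g_a^*x_b=\delta_{ab}\,\omega_2$ and
$g_a^*v=0$. Put $\gamma_a=\mathrm{id}\times g_a$ for $a=1,2$.

Over the interior of $E$ the torus $T'$ acts freely, so there the projection
$F_{T'}\to E$ is a homotopy equivalence. This yields a map $\kappa:E\to F_{T'}$ with
$\kappa^*v=v$ and $\kappa^*x_1=\kappa^*x_2=0$. The map
$\mathrm{id}\times\kappa:BS\times E\to Y$ extends over $BS\times E^+$ as a map over
$BS$. Indeed, both $X$ and $BS$ are simply connected, so the obstructions lie in the
groups
\[
H^{i+1}(BS\times E^+,BS\times E;\pi_i(X))=0 .
\]
Let $\gamma_3$ be the composition of this extension with $\mathrm{id}\times g$,
where $g$ is chosen to send the base point into $E$.

Each $\gamma_a$ restricts on $BS\times\{*\}$ to the section given by a point of
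$F_{T'}$. Using a path in $F_{T'}$ from this point to $y_0$, deform $\gamma_a$ over
$BS$ so that it restricts to $\sigma$. Products of classes of positive degree
vanish on a sphere, so \eqref{E:restrict} gives \eqref{E:dual}, with $d_1=d_2=2$
and $d_3=d$.

\smallskip
By Lemma~\ref{L:words}, $\beta_N(X;\FF_p)$ grows exponentially. The fibration
$\Omega M\to\Omega X\to T'$ gives
$\beta_N(X;\FF_p)\leq2^{\dim T'}\beta_N(M;\FF_p)$, which completes the proof.
\end{proof}

\section{Smooth classification}\label{S:smooth}

It remains to treat orbit spaces all of whose faces are acyclic. Wiemeler's
homeomorphism classification replaces the faces by contractible topological
manifolds. This cannot be done smoothly, since a homology $3$-sphere need not bound
a smooth, contractible manifold \cite[Remark 3.5]{Wi2}. The argument below uses a
cobordism instead, and removes the obstructions by changing the cobordism on
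faces of lower dimension. This device is familiar from the resolution of homology
manifolds \cite{Co}; compare also \cite{Da}.

Throughout this section, $Q$ is a compact, simply-connected, nice manifold with
corners of dimension $s$, all of whose faces are acyclic. It is equipped with an
isomorphism $E\mapsto E'$ from its face poset to that of a model $P$. Put
$I=[0,1]$.

\begin{lem}\label{L:cobordism}
If $s\geq4$, then there is a compact, contractible, nice manifold with corners $W$
of dimension $s+1$ with the face poset of $P\times I$, such that the facets
corresponding to $P\times\{0\}$ and $P\times\{1\}$ are $Q$ and $P$, and such that
each face $W_E$ corresponding to $E'\times I$ is acyclic.
\end{lem}

\begin{proof}
Manifolds with corners $W^0,\dots,W^{s+1}=W$ will be constructed inductively. The
boundary of $W^j$ consists of $Q$, $P$, a piece $W^j_E$ for each facet $E$ of $Q$,
and a free part $R^j$ disjoint from $Q\sqcup P$. There is a piece $W^j_E$ for every
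face $E$, with the same incidences as in $Q$ and with $W^j_Q=W^j$. Write
$R^j_E=R^j\cap W^j_E$. The following properties will hold.
\begin{enumerate}
\item[(i)] If $\dim E<j$, then $R^j_E$ is empty and $W_E:=W^j_E$ is acyclic.
\item[(ii)] If $\dim E\geq j$, then both inclusions
\[
R^j_E\ \hookrightarrow\ W^j_E\ \hookleftarrow\
X^j_E:=E\cup E'\cup\bigcup_{G\subset E,\ \dim G<j}W_G
\]
are homotopy equivalences.
\end{enumerate}
Start with $W^0=(Q\sqcup P)\times I$, where $Q\sqcup P$ is identified with the
bottom end and $R^0$ is the top end.

Suppose that $W^j$ has been constructed. By Lemma~\ref{L:carrier} and (ii), for
$\dim E\geq j$ the space $R^j_E$ has the homology of
\begin{equation}\label{E:model}
(E'\times\partial I)\cup\big((j-1)\text{-skeleton of }E'\big)\times I,
\end{equation}
compatibly with inclusions of faces. In particular, if $\dim G=j$, then the closed
manifold $R^j_G$ is a homology $j$-sphere.

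\smallskip\noindent\emph{Attaching handles.}
Assume first that each such $R^j_G$ bounds a compact, acyclic manifold $D_G$. Put
$c=s-j$ and $\Delta=\{x\in[0,\infty)^c:|x|\leq1\}$. The strata $R^j_G$ have disjoint
neighbourhoods $R^j_G\times\Delta$ in $R^j$, compatible with the faces. Attach
$D_G\times\Delta$ to $W^j$ along each of them, and round the corner along
$R^j_G\times\{|x|=1\}$. Call the result $W^{j+1}$. The faces $E\supseteq G$
correspond to the coordinate faces $\Delta_E$ of $\Delta$, and the piece indexed by
$E$ gains $D_G\times\Delta_E$. In the free part, $R^j_G\times\Delta$ is replaced by
$D_G\times\{|x|=1\}$.

By (ii), $W_G=W^j_G\cup D_G$ is homotopy equivalent to $D_G$, which gives (i). If
$E\supsetneq G$, then both $\Delta_E$ and $\Delta_E\cap\{|x|=1\}$ are contractible.
Hence, up to homotopy, each of the three spaces in (ii) changes by attaching the
$D_G$, $G\subset E$, along the $R^j_G$. So (ii) persists.

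\smallskip\noindent\emph{Finding the $D_G$.}
For $j\leq2$, the manifolds $R^j_G$ are standard spheres, and the $D_G$ are taken
to be discs.

Let $3\leq j<s$, and let $\Theta_j$ be the abelian group of smooth, oriented
homology $j$-spheres modulo homology cobordism. Orient the cells of $P$. This
orients each $R^j_G$, through its homology equivalence with
$\partial(G'\times I)$. Thus $o(G')=[R^j_G]$ defines a cellular $j$-cochain $o$ on
$P$ with values in $\Theta_j$.

Let $E$ be a face of dimension $j+1$. The boundary of $R^j_E$ is the disjoint union
of the $R^j_G$, over all facets $G$ of $E$. By \eqref{E:model}, $R^j_E$ has the
homology of the sphere $\partial(E'\times I)$ with the open cells of the
$G'\times I$ removed. Up to an overall sign, the boundary orientations are
therefore given by the incidence numbers $[E':G']$. Deleting neighbourhoods of arcs
which join the boundary components in a tree leaves an acyclic manifold, bounded by
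their connected sum. Hence $\sum_G[E':G']\,o(G')=0$, that is, $o$ is a cocycle. As
$P$ is contractible, $o=\delta b$ for a $(j-1)$-cochain $b$.

Now return to the previous stage. For each $(j-1)$-face $A$, take the interior
connected sum of the $j$-manifold $D_A$ with a homology sphere representing
$\pm b(A')$. This changes neither the boundary nor the homology of $D_A$. The
manifold $R^j_G$ contains one copy of $D_A$ for each facet $A$ of $G$. This copy
corresponds to the cell $A'\times I$ of $\partial(G'\times I)$, so its orientation
is given by $[G':A']$, up to an overall sign. For the appropriate choice of that
sign, $o$ is replaced by $o-\delta b=0$. Then every $R^j_G$ bounds an acyclic
manifold.

Finally, let $j=s\geq4$, so that $R^s$ is a homology $s$-sphere. By Kervaire
\cite[Theorem 3]{Ke}, there is a homotopy sphere $\Sigma$, standard if $s=4$, such
that $R^s\#\Sigma$ bounds a smooth, contractible manifold. Taking the connected sum
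of $D_A$ with $\pm\Sigma$, for a single facet $A$, replaces $R^s$ by $R^s\#\Sigma$.
Thus $D_Q$ can be chosen contractible, and so $W\simeq D_Q$ is contractible.
\end{proof}

\begin{prop}\label{P:smooth}
Let the facets of $Q$, and hence of $P$, carry labels $\lambda$ as in
Section~\ref{S:orbit} which generate $\pi_1(T)$. Then $M(Q,\lambda)$ is
diffeomorphic to the linear quotient $M(P,\lambda)$. If $s\leq3$, the
diffeomorphism can be chosen to be equivariant.
\end{prop}

\begin{proof}
If $s\leq3$, then all faces of $Q$ are contractible and Theorem~\ref{T:Wi} applies.
Let $s\geq4$ and let $W$ be as in Lemma~\ref{L:cobordism}. For each facet $E$ of
$Q$, give $W_E$ the label of $E$, and leave $Q$ and $P$ unlabelled. Then
$V=M(W,\lambda)$ is a smooth cobordism between $M(Q,\lambda)$ and $M(P,\lambda)$.
By \eqref{E:pi1}, all three manifolds are simply connected.

Filter the pair $(V,M(Q,\lambda))$ by adding the pre-images of the $W_E$ one at a
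time, in order of increasing dimension. If $T_E$ is the isotropy torus of $E$, the
relative homology at the corresponding step is that of
\[
\Big(W_E,\;E\cup\bigcup_{G\subsetneq E}W_G\Big)\times T/T_E .
\]
By Lemma~\ref{L:carrier}, the subspace $E\cup\bigcup W_G$ has the homology of the
disc $(E'\times\{0\})\cup(\partial E'\times I)$. Since $W_E$ is acyclic too, the
relative homology vanishes. Hence $H_*(V,M(Q,\lambda);\ZZ)=0$, and the same argument
applies to the other end. So $V$ is a simply-connected $h$-cobordism between
manifolds of dimension at least $2s\geq8$, and the $h$-Cobordism Theorem completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that (4) holds, and write $M=Z/K$. Then $\Omega M\simeq\Omega Z\times K$,
which gives (1). Moreover, a product of round metrics on $Z$ has zero entropy, and
so does the submersion metric on $Z/K$ \cite[Lemma 2.4]{PP1}. This gives (3).

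Clearly (1) implies (2). That (3) implies (2) is the result of Gromov and Yomdin
quoted in the introduction.

Suppose, finally, that (2) holds. By the elliptic--hyperbolic dichotomy
\cite[Section 33]{FHT}, $M$ is rationally elliptic. By Lemma~\ref{L:standard} and
Theorem~\ref{T:GKRW}, $M\cong M(Q,\lambda)$, where $Q$ is simply connected and has
the face poset of a model. By Proposition~\ref{P:growth}, every face of $Q$ is
acyclic. Proposition~\ref{P:smooth} now gives (4).
\end{proof}

\section{Examples and actions of maximal rank}\label{S:examples}

Let $M_0=M(P,\lambda)$ be a linear quotient and let $s=\dim P$. The examples are
obtained by modifying $P$ while keeping its labelled face poset. Modifications of
this kind were used by Wiemeler \cite{Wi1} to construct exotic torus manifolds.

\begin{example}\label{Ex:action}
Let $s\geq4$, and let $C$ be a compact, contractible $s$-manifold whose boundary is
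not simply connected \cite{Ke,Ma}. Let $Q$ be the boundary connected sum of $P$ and
$C$, taken at an interior point of a facet. Then $Q$ is contractible and all of its
faces are acyclic. By Proposition~\ref{P:smooth}, $M(Q,\lambda)$ is diffeomorphic
to $M_0$. However, one facet of $Q$ has fundamental group
$\pi_1(\partial C)\neq1$, while every face of a model is a disc. Hence the orbit
space is not homeomorphic to a model by a face-preserving map.
\end{example}

\begin{example}\label{Ex:torsion}
Let $s\geq5$, and let $N$ be a simply-connected rational homology $s$-sphere which
is not an integral homology sphere. For $s=5$ one can take
$\mathrm{SU}(3)/\mathrm{SO}(3)$. If $N$ is an example in dimension $s$ and $N_0$ is
the complement of an open disc in $N$, then $\partial(N_0\times D^2)$ is an example
in dimension $s+1$.

Let $Q$ be the interior connected sum $P\#N$, and put $M=M(Q,\lambda)$. Then $M$ is
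simply connected by \eqref{E:pi1}, and the action on it is slice maximal. It is
obtained from $M_0$ by replacing $D^s\times T$ with $N_0\times T$. A map
$N_0\to D^s$ extending the identity on the boundary induces a rational homology
equivalence $M\to M_0$. Thus $M$ is rationally elliptic.

Since $Q$ is not acyclic, Proposition~\ref{P:growth} shows that $M$ is not
topologically elliptic. Therefore $M$ is not homotopy equivalent to any linear
quotient, and every smooth metric on $M$ has positive entropy. In particular,
Theorem~\ref{T:main} fails if only the field $\QQ$ is considered.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:rigidity}]
Put $k=\lfloor2n/3\rfloor$ and $s=n-k=\lceil n/3\rceil$. As observed in \cite{GKR},
the action is slice maximal. Indeed, let $m$ be the least dimension of an orbit,
so that a generic subtorus of rank $m$ acts almost freely. By \cite[Theorems A and
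B]{GKR}, $m\leq\lfloor n/3\rfloor$, and the inequality is strict when
$n\equiv1\pmod3$. In each residue class this says that $m\leq2k-n$, and the reverse
inequality always holds.

By Lemma~\ref{L:standard} and Theorem~\ref{T:GKRW}, $M\cong M(Q,\lambda)$, where $Q$
is simply connected and has the face poset of a model $P$. Write
$M(P,\lambda)=Z/K$, with $Z=\prod\sph^{2a_i+1}\times\prod\sph^{2b_j}$. The manifold
$Z$ has dimension $n+\dim K$ and its maximal linear torus has rank $k+\dim K$.
Hence
\[
\dim K+\sum_i(a_i-1)+\sum_jb_j=2n-3k\leq2 .
\]
The solutions are the manifolds in \eqref{E:list}. Conversely, the same count shows
that the orbit space of any effective, linear $T^k$ action on a manifold in
\eqref{E:list} is a model.

(1) If $n\leq9$, then $s\leq3$. Faces of dimension at most two are discs. If $s=3$,
then $Q$ is a simply-connected $3$-manifold bounded by $\sph^2$, and so it is
acyclic. Now apply Proposition~\ref{P:smooth}.

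(2) If $M$ is topologically elliptic, then all faces are acyclic by
Proposition~\ref{P:growth}. The same is true if $s=4$. In that case $\partial Q$ is
connected and $H_1(Q,\partial Q;\ZZ)=0$. By duality, $H_3(Q;\ZZ)=0$ and $H_2(Q;\ZZ)$
is torsion free. As $Q$ is rationally acyclic, it is acyclic, and $\partial Q$ is a
homology $3$-sphere. Each facet is a submanifold of $\partial Q$ bounded by a
$2$-sphere, and is therefore acyclic. In both cases Proposition~\ref{P:smooth}
applies.

(3), (4) According to the residue of $n$ modulo $3$, let $M_0$ be $\prod\sph^3$,
$\sph^4\times\prod\sph^3$ or $\sph^5\times\prod\sph^3$, with its linear action of
rank $k$. If $n\geq10$, then $s\geq4$ and Example~\ref{Ex:action} gives (3). If
$n\geq13$, then $s\geq5$ and Example~\ref{Ex:torsion} gives (4).
\end{proof}

\begin{thebibliography}{GKRW}

\bibitem[AP]{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in
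transformation groups}, Cambridge University Press, 1993.

\bibitem[Br]{Br} G.~E.~Bredon, \emph{The free part of a torus action and related
numerical equalities}, Duke Math. J. \textbf{41} (1974), 843--854.

\bibitem[Co]{Co} M.~M.~Cohen, \emph{Homeomorphisms between homotopy manifolds and
their resolutions}, Invent. Math. \textbf{10} (1970), 239--250.

\bibitem[Da]{Da} M.~W.~Davis, \emph{When are two Coxeter orbifolds diffeomorphic?},
Michigan Math. J. \textbf{63} (2014), 401--421.

\bibitem[ES]{ES} C.~Escher and C.~Searle, \emph{Torus actions, maximality, and
non-negative curvature}, J. Reine Angew. Math. \textbf{780} (2021), 221--264.

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy
theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[GKR]{GKR} F.~Galaz-Garc\'ia, M.~Kerin and M.~Radeschi, \emph{Torus actions
on rationally elliptic manifolds}, Math. Z. \textbf{297} (2021), 197--221;
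arXiv:1511.08383.

\bibitem[GKRW]{GKRW} F.~Galaz-Garc\'ia, M.~Kerin, M.~Radeschi and M.~Wiemeler,
\emph{Torus orbifolds, slice-maximal torus actions and rational ellipticity}, Int.
Math. Res. Not. IMRN (2018), no.~18, 5786--5822.

\bibitem[GH]{GH} K.~Grove and S.~Halperin, \emph{Contributions of rational homotopy
theory to global problems in geometry}, Publ. Math. IH\'ES \textbf{56} (1982),
171--177.

\bibitem[GWY]{GWY} K.~Grove, B.~Wilking and J.~Yeager, \emph{Almost non-negative
curvature and rational ellipticity in cohomogeneity two}, Ann. Inst. Fourier
\textbf{69} (2019), 2921--2939.

\bibitem[Is]{Is} H.~Ishida, \emph{Complex manifolds with maximal torus actions},
J. Reine Angew. Math. \textbf{751} (2019), 121--184.

\bibitem[KK]{KK} Y.~Karshon and S.~Kuroki, \emph{Classification of locally standard
torus actions}, arXiv:2507.15004.

\bibitem[Ke]{Ke} M.~A.~Kervaire, \emph{Smooth homology spheres and their fundamental
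groups}, Trans. Amer. Math. Soc. \textbf{144} (1969), 67--72.

\bibitem[Le]{Le} J.-M.~Lemaire, \emph{Alg\`ebres connexes et homologie des espaces de
lacets}, Lecture Notes in Mathematics 422, Springer, 1974.

\bibitem[Ma]{Ma} B.~Mazur, \emph{A note on some contractible $4$-manifolds}, Ann. of
Math. \textbf{73} (1961), 221--228.

\bibitem[Pa]{Pa} G.~P.~Paternain, \emph{Geodesic flows}, Progress in Mathematics 180,
Birkh\"auser, 1999.

\bibitem[PP1]{PP1} G.~P.~Paternain and J.~Petean, \emph{Minimal entropy and
collapsing with curvature bounded from below}, Invent. Math. \textbf{151} (2003),
415--450.

\bibitem[PP2]{PP2} G.~P.~Paternain and J.~Petean, \emph{Entropy and collapsing of
compact complex surfaces}, Proc. London Math. Soc. \textbf{89} (2004), 763--786.

\bibitem[Wi1]{Wi1} M.~Wiemeler, \emph{Exotic torus manifolds and equivariant smooth
structures on quasitoric manifolds}, Math. Z. \textbf{273} (2013), 1063--1084.

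\bibitem[Wi2]{Wi2} M.~Wiemeler, \emph{Torus manifolds and non-negative curvature},
J. Lond. Math. Soc. \textbf{91} (2015), 667--692.

\bibitem[Wi3]{Wi3} M.~Wiemeler, \emph{Smooth classification of locally standard
$T^k$-manifolds}, Osaka J. Math. \textbf{59} (2022); arXiv:2011.10460.

\end{thebibliography}

\end{document}
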